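# A short proof of the Poincaré inequality in punctured domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb, Seiringer and Yngvason proved that the Poincaré inequality for a magnetic gradient $\nabla+iA$ survives the removal of an arbitrary measurable set from the domain. The constant stays arbitrarily close to the sharp one, at the price of a weaker norm of the gradient on the removed set. We give a short proof of this theorem in its full generality. The main step is one application of Sobolev's inequality to $(|f_j-f|-t)_+$, where $f_j$ is a minimizing sequence, $f$ is its limit, and $t$ is small. This treats the critical, subcritical and $L^\infty$ cases together, and it requires no information about the removed sets. The inequality for the unpunctured domain comes out of the same argument.

## 1. Introduction

Poincaré's inequality says that a function with a small gradient on a reasonable domain $\Omega$ is close to a constant. This fails if the gradient is only known to be small on $\Lambda=\Omega\setminus\Gamma$, because a function can climb from $0$ to $1$ inside an arbitrarily thin slab $\Gamma$. Motivated by the theory of the Bose gas, Lieb, Seiringer and Yngvason [6] showed that control of a weaker norm of the gradient on $\Gamma$ restores the inequality. They did so with an almost sharp constant and in the presence of a vector field. Our purpose is to give a simpler proof of their theorem.

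Throughout, $\Omega\subset\mathbb R^n$ is a bounded, connected, open set with the cone property, $A:\Omega\to\mathbb R^n$ is bounded and measurable, and
$$D=\nabla+iA .$$
Functions are complex valued, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. The exponents satisfy
$$1\le q\le\infty,\qquad \max\{1,\,qn/(n+q)\}<p\le\infty ,$$
where $qn/(n+q)$ means $n$ if $q=\infty$. A third exponent $r$ is given by
$$r=\max\{1,\,qn/(n+q)\}\quad\text{if } q<\infty,\qquad r>n\ \text{ arbitrary}\quad\text{if } q=\infty .$$

The lowest energy, the set of ground states, and the distance to that set are
$$E=\inf\{\|Df\|_p : f\in W^{1,p}(\Omega),\ \|f\|_q=1\},$$
$$\mathcal M=\{\phi\in W^{1,p}(\Omega):\|D\phi\|_p=E\|\phi\|_q\},\qquad d(f)=\inf_{\phi\in\mathcal M}\|f-\phi\|_q .$$
We count $0$ as an element of $\mathcal M$. This does not affect $d$ once a nonzero ground state is known to exist, since $\mathcal M$ is invariant under multiplication by scalars. The function $d$ is homogeneous of degree one and $1$-Lipschitz on $L^q(\Omega)$.

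The first statement, Theorem 2 of [6], supplies the constant that appears in the main result. We shall prove it rather than assume it.

**Theorem 1** (The unpunctured domain). *The infimum $E$ is attained. For each $0<\delta\le1$ there is a finite constant $S$ such that*
$$\|f\|_q\le S\,\big(\|Df\|_p-E\|f\|_q\big)\tag{1}$$
*whenever $f\in W^{1,p}(\Omega)$ and $d(f)\ge\delta\|f\|_q$.*

Let $S_\delta$ be the smallest such constant. The main result, Theorem 3 of [6], is the following.

**Theorem 2** (The punctured domain). *Given $0<\delta\le1$ and $\varepsilon>0$, there is a constant $C=C(\Omega,A,p,q,r,\delta,\varepsilon)>0$ with the following property. If $\Gamma\subset\Omega$ is measurable, $\Lambda=\Omega\setminus\Gamma$, and $f\in W^{1,p}(\Omega)$ satisfies $d(f)\ge\delta\|f\|_q$, then*
$$\|Df\|_{L^p(\Lambda)}+C\,\|Df\|_{L^r(\Gamma)}\ \ge\ \Big(E+\frac1{S_\delta+\varepsilon}\Big)\|f\|_q .\tag{2}$$

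*Remarks.* 1. For $r\le p$, Hölder's inequality bounds the second term in (2) by $C|\Gamma|^{1/r-1/p}\|Df\|_{L^p(\Gamma)}$. This gives the dependence on the volume of $\Gamma$ stated in [6, Cor. 1].

2. The difficult case is $r=qn/(n+q)\ge1$. There the embedding $W^{1,r}(\Omega)\subset L^q(\Omega)$ is not compact.

The only earlier proof of the full theorem that we know is the one in [6]. Short arguments exist for $A=0$ if the sharp constant is given up ([6, Thm. 4], [5, Lemma 4.1]). The case of periodic functions on a cube, with constant $A$ and $p=q=2$, is treated separately in [5, Lemma 4.2]. Like [6], we use compactness and a truncation. Two changes remove most of the work.

The first is to take limits of vector fields and disregard the sets. In [6] the sets $\Gamma_j$ belonging to a sequence $f_j$ are modified so that their measures tend to zero. The measures are then made summable, and lower semicontinuity is applied on an exhaustion of $\Omega$. We only use that $Df_j$ is the sum of a bounded sequence in $L^p$ and a null sequence in $L^r$.

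The second is to cut the *difference* $|f_j-f|$ at a *small* height. In [6], $|f_j|$ is cut at a large height $M$, and the excess is estimated by an auxiliary Poincaré inequality for functions with small support. A comparison of $L^{q-\nu}$ and $L^q$ norms, followed by limits in $j$, $\nu$ and $M$, gives convergence of the $L^q$ norms, and strong convergence is deduced from that. Small $q$ and $q=\infty$ are handled separately. With our cut, the lower part is uniformly small and the excess tends to zero *strongly* in $W^{1,r}$. Convergence in $L^q$ is then immediate, for every $q$.

The devices themselves are classical. Applying Sobolev's inequality to $(u-t)_+$ and gaining a power of the measure of $\{u>t\}$ is the basic step in the method of De Giorgi and Stampacchia [8]. Truncations of differences are used as test functions by Boccardo and Murat [2]; see also [9]. That critical compactness can only fail through concentration of the gradients is a principle of Lions [7]. A version for equi-integrable gradients, proved by cutting at a large height, is [3, Lemma A.3]. We use none of these results.

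Both theorems are proved in Section 2. Section 3 records what the argument gives for $A=0$, and Section 4 lists what it leaves open.

## 2. Proof of Theorems 1 and 2

Besides Hölder's inequality and the weak-$*$ sequential compactness of balls in $L^p$ for $1<p\le\infty$, we need three textbook facts.

**(S)** *Sobolev's inequality* [1, Thm. 5.4]. Let $1\le s\le m\le\infty$ and $1/s-1/m\le1/n$, with strict inequality if $m=\infty$. Then $\|v\|_m\le K(\|v\|_s+\|\nabla v\|_s)$ for all $v\in W^{1,s}(\Omega)$, with $K=K(\Omega,s,m)$.

**(R)** *The Rellich–Kondrashov theorem* [1, Thm. 6.2]. For $1\le s<\infty$, the embedding $W^{1,s}(\Omega)\subset L^s(\Omega)$ is compact.

**(C)** *The chain rule* [4, Thm. 6.17 and Cor. 6.18]. If $u\in W^{1,s}(\Omega)$ and $t>0$, then $v=(|u|-t)_+$ belongs to $W^{1,s}(\Omega)$, and $|\nabla v|\le \mathbf 1_{\{|u|>t\}}|\nabla u|$ almost everywhere.

We may assume that $r<p$. This is automatic if $q<\infty$. If $q=\infty$, Hölder's inequality shows that (2) for one $r\in(n,p)$ implies (2) for all larger $r$, with another $C$. Note also that $r\le q$, and that (S) applies with $s=r$ and $m=q$.

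**Lemma 1** (Compactness). *Let $f_j\in W^{1,r}(\Omega)$ with $\|f_j\|_q=1$. Suppose that $Df_j=G_j+H_j$, where $G_j$ is bounded in $L^p(\Omega)$ and $\|H_j\|_r\to0$. Then a subsequence of $f_j$ converges strongly in $L^q(\Omega)$ to some $f\in W^{1,p}(\Omega)$, and*
$$\|Df\|_p\le\limsup_{j\to\infty}\|G_j\|_p .\tag{3}$$

*Proof.* Since $r\le q$ and $r<p$, both $f_j$ and $\nabla f_j=G_j+H_j-iAf_j$ are bounded in $L^r$. By (R) we can pass to a subsequence along which $f_j\to f$ in $L^r$ and $G_j\to G$ weak-$*$ in $L^p$. Taking limits in the sense of distributions gives $Df=G$, and (3) follows.

If $f\in L^s$ for some $s<p$, then $\nabla f=G-iAf\in L^s$. By (S), $f\in L^m$ with $1/m=\max\{1/s-1/(2n),\,1/p\}$. Starting from $s=r$, we reach $f\in L^p$ in at most $2n$ steps. Hence $f\in W^{1,p}(\Omega)$.

It remains to show that $u_j=f_j-f$ tends to zero in $L^q$. Fix $t>0$ and put
$$v_j=(|u_j|-t)_+,\qquad B_j=\{x\in\Omega:|u_j(x)|>t\}.$$
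Since $\|u_j\|_r\to0$, we have $\|v_j\|_r\to0$ and $|B_j|\to0$. Now $\nabla u_j=(G_j-G)+(H_j-iAu_j)$, so (C) and Hölder's inequality give
$$\|\nabla v_j\|_r\ \le\ \|\nabla u_j\|_{L^r(B_j)}\ \le\ |B_j|^{1/r-1/p}\,\|G_j-G\|_p+\|H_j-iAu_j\|_r\ \longrightarrow\ 0 .\tag{4}$$
Thus $\|v_j\|_q\to0$ by (S). Because $|u_j|\le t+v_j$,
$$\limsup_{j\to\infty}\|u_j\|_q\le t\,|\Omega|^{1/q},$$
and $t>0$ was arbitrary. ∎

*Proof of Theorems 1 and 2.* We allow $0\le\delta\le1$. By homogeneity it suffices to prove (1) and (2) on the set
$$\mathcal K=\{f\in W^{1,p}(\Omega):\|f\|_q=1,\ d(f)\ge\delta\}.$$
If $\mathcal K$ is empty there is nothing to prove. Otherwise define, for $j=1,2,\dots$,
$$\mu=\inf_{f\in\mathcal K}\|Df\|_p,\qquad \mu_j=\inf_{f\in\mathcal K,\ \Gamma\subset\Omega}\Big(\|Df\|_{L^p(\Omega\setminus\Gamma)}+j\,\|Df\|_{L^r(\Gamma)}\Big),$$
where $\Gamma$ runs over all measurable subsets. The sequence $\mu_j$ is nondecreasing, and the choice $\Gamma=\emptyset$ shows that $\mu_j\le\mu<\infty$.

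Pick $f_j$ and $\Gamma_j$ that come within $1/j$ of the infimum $\mu_j$, and set $G_j=\mathbf 1_{\Omega\setminus\Gamma_j}Df_j$ and $H_j=\mathbf 1_{\Gamma_j}Df_j$. Then
$$\|G_j\|_p\le\mu_j+1/j,\qquad \|H_j\|_r\le(\mu+1)/j ,$$
so Lemma 1 applies. The limit $f$ lies in $\mathcal K$, because $\|\cdot\|_q$ and $d$ are continuous on $L^q$. By (3),
$$\mu\ \le\ \|Df\|_p\ \le\ \lim_{j\to\infty}\mu_j\ \le\ \mu .\tag{5}$$
Hence $\mu$ is attained at $f$, and $\mu_j\to\mu$.

For $\delta=0$ we have $\mu=E$, so $E$ is attained. For $\delta>0$ the function $f$ is not in $\mathcal M$, and therefore $\mu=\|Df\|_p>E$. This proves Theorem 1, with $S_\delta=1/(\mu-E)$.

Finally, $\mu_j\to E+1/S_\delta$, so $\mu_j\ge E+1/(S_\delta+\varepsilon)$ for some $j$. This is (2) with $C=j$. ∎

## 3. The special case $A=0$

In deriving (5) we used only that the condition $d(f)\ge\delta$ is preserved under strong limits in $L^q$. Any other such condition can take its place. For example, we obtain the punctured version of the usual Poincaré inequality, with its sharp constant up to $\varepsilon$. Compare [6, Thm. 4 and the remarks following it].

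**Corollary 1** (Sharp constant for $A=0$). *Let $g\in L^{q'}(\Omega)$, where $1/q+1/q'=1$ and $\int_\Omega g=1$. Let $S_g$ be the smallest constant for which $\|f-\int_\Omega fg\|_q\le S_g\|\nabla f\|_p$ holds on $W^{1,p}(\Omega)$. Then $S_g<\infty$, and for every $\varepsilon>0$ there is a constant $C$ such that*
$$\Big\|f-\int_\Omega fg\Big\|_q\le(S_g+\varepsilon)\Big(\|\nabla f\|_{L^p(\Omega\setminus\Gamma)}+C\,\|\nabla f\|_{L^r(\Gamma)}\Big)\tag{6}$$
*for all $f\in W^{1,p}(\Omega)$ and all measurable $\Gamma\subset\Omega$.*

*Proof.* As before we may assume $r<p$. After subtracting a constant from $f$ and normalizing, it suffices to consider
$$\mathcal K=\Big\{f\in W^{1,p}(\Omega):\|f\|_q=1,\ \int_\Omega fg=0\Big\}.$$
Then (5) holds for this set, with $D=\nabla$. Since $\Omega$ is connected and $\mathcal K$ contains no constant function, the attained infimum $\mu$ is positive. Thus $S_g=1/\mu$, and (6) holds with $C=j$ as soon as $\mu_j\ge1/(S_g+\varepsilon)$. ∎

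## 4. Some open problems

The following questions, raised in [6], are not answered by our proof.

- Like the original argument, ours gives no bound on $C$. It would be useful to know how fast $\mu_j$ converges to $\mu$.

- The endpoint $p=\max\{1,qn/(n+q)\}$, which is excluded from Theorems 1 and 2, is not covered. For $p=r$ the factor $|B_j|^{1/r-1/p}$ in (4) no longer tends to zero.
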